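# A short proof of the bubbling rate and the degree formula for the resonant Q-curvature equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Ndiaye's bubbling rate formula and Leray–Schauder degree formula for the resonant prescribed $Q$-curvature equation in even dimensions. The rate follows from the divergence theorem applied to the integral form of the equation. To compute the degree we deform the Green kernel until the bubbles decouple, and read off the index of one bubble from the Kazdan–Warner obstruction on the sphere. No approximate solutions, linearized operators or finite-dimensional reductions are used.

## 1. Introduction

### Setting and statements

Let $(M,g)$ be a closed manifold of even dimension $n\ge4$, with critical GJMS operator $P$ and $Q$-curvature $Q$. Put $\omega_n=|S^n|$ and $\Lambda=(n-1)!\,\omega_n$. Assume that $\ker P=\mathbb R$ and $\int_MQ=m\Lambda$ for an integer $m\ge1$. For a smooth function $K>0$ consider
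$$Pu+tQ=t\,m\Lambda\,Ke^{nu}.\tag{1}$$

Let $G$ be the symmetric Green function defined by $PG(a,\cdot)+Q/m=\Lambda\delta_a$ and $\int QG(a,\cdot)=0$. Let $g_a=e^{2u_a}g$ be a conformal normal metric at $a$. We use only that $u_a(a)=0$, $du_a(a)=0$ and $\mathrm{Ric}_{g_a}(a)=0$. Near $a$ put $H(a,x)=G(a,x)+2\log d_{g_a}(a,x)$.

Let $C_k$ be the space of ordered $k$-tuples $A=(a_1,\dots,a_k)$ of distinct points. Set
$$\mathcal F_k(A)=\sum_i\Big(H(a_i,a_i)+\sum_{j\ne i}G(a_i,a_j)+\tfrac2n\log K(a_i)\Big),$$
$$F_i^A(x)=K(x)\exp\Big(nH(a_i,x)+n\sum_{j\ne i}G(a_j,x)\Big).$$
For $A\in C_m$, with $L_g=-\Delta_g+\frac{n-2}{4(n-1)}R_g$, set
$$\mathcal L(A)=-\sum_i\Big[(F_i^A)^{\frac{6-n}{2n}}L_g\big((F_i^A)^{\frac{n-2}{2n}}\big)\Big](a_i),\qquad \mathcal F_\infty=\{A\in\operatorname{Crit}\mathcal F_m:\mathcal L(A)<0\}.$$
Condition $(ND)_0$ means that $\mathcal L\ne0$ on $\operatorname{Crit}\mathcal F_m$.

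**Theorem A.** *Let $u_l$ solve (1) with $t=t_l\to1$ and $\max u_l\to\infty$. Along a subsequence there is $A\in\operatorname{Crit}\mathcal F_m$ such that*
$$t_l-1=c(A)\,e^{-2\max u_l}\big(\mathcal L(A)+o(1)\big),\qquad c(A)=\frac{8}{m(n-2)^2}\Big(m\,\omega_n\min_iK(a_i)F_i^A(a_i)\Big)^{-2/n}.$$

The functional associated with (1) at $t=1$ is
$$J(u)=\langle Pu,u\rangle+2\int Qu-\frac{2m\Lambda}{n}\log\int Ke^{nu}.$$
It is invariant under adding constants. We therefore work on $E=\{v\in W^{n/2,2}:\int Qv=0\}$, with $\|v\|^2=\langle|P|v,v\rangle$. Write $v=v_++v_-$ according to the sign of the spectrum of $P$, and put $Sv=v_+-v_-$. Let $\bar m$ be the number of negative eigenvalues. With $G\rho=\int G(\cdot,y)\rho(y)\,dV(y)$ we have
$$\tfrac12\nabla J(v)=S(v-\Phi_mv),\qquad \Phi_s v:=s\,\frac{G(Ke^{nv})}{\int Ke^{nv}}.$$

Let $d_m$ be the Leray–Schauder degree of $\frac12\nabla J$ on a large ball, so that $d_m=(-1)^{\bar m}\deg(I-\Phi_m)$. This is the orientation in which the formula of [17] holds, as in [1]. For the degree of $I-\Phi_m$ one drops the factor $(-1)^{\bar m}$. Put $J^c=\{J\le c\}$ and
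$$b_m=\frac1{(m-1)!}\prod_{i=1}^{m-1}\big(i-\chi(M)\big),\qquad b_1=1.$$

**Theorem B.** *Assume $(ND)_0$. Then the solutions of (1) with $t=1$ are bounded in every $C^j(M)$, the set $\mathcal F_\infty$ is compact, and*
$$d_m=(-1)^{\bar m}\Big(b_m+\frac{(-1)^m}{m!}\operatorname{Ind}(\nabla\mathcal F_m,\mathcal F_\infty)\Big),$$
*where $\operatorname{Ind}$ is the Poincaré–Hopf index. In particular, if $\mathcal F_m$ is a Morse function and $i_\infty(A)=(n+1)m-1-\operatorname{Morse}(A)$, then*
$$d_m=(-1)^{\bar m}\Big(b_m-\frac1{m!}\sum_{A\in\mathcal F_\infty}(-1)^{i_\infty(A)}\Big).$$
*Moreover $(-1)^{\bar m}b_m=\chi(J^L,J^{-L})$ for all large $L$.*

### Previous proofs and what is new

Theorem A, with an unspecified positive constant, and Theorem B, with the degree formula in the Morse case, are due to Ndiaye [17, Theorems 1.1 and 1.5, Corollary 1.4]. His proof uses Bahri's theory of critical points at infinity. It relies on gradient expansions, a finite-dimensional reduction, a pseudogradient, a construction of bubbling solutions, a Morse lemma at infinity and the topology of barycenter spaces. Much of this is taken from earlier work, including [15, 16, 18].

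For $n=4$, a recent detailed treatment along these lines is given by Ahmedou and Ndiaye [1]. Ahmedou, Wu and Zhang [2] treat conical singularities, also by expansions around projected bubbles. The model results are those of Li [11] and Chen–Lin [5] on surfaces, and of Lin–Wei [13] on four-dimensional domains.

The new contribution here is the proof. It uses none of these results, and no prior quantization theorem, profile estimate or nonresonant degree formula. It also gives $c(A)$ explicitly and removes the Morse hypothesis from the degree formula.

Several ingredients have precedents.

- The small-mass estimate is that of Brezis–Merle [3].
- Pohozaev identities obtained by symmetrizing a kernel appear in Xu [22] and Ohtsuka–Suzuki [19]. A localized dilation identity is used in [2].
- Counting over configuration spaces follows [5].
- Section 6 follows Malchiodi's use of the Poincaré–Hopf theorem [15], with a penalization in place of Lucia's deformation lemma [14].

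### Results used

We use one theorem about the nonlinear equation.

**Classification** (Lin [12], Wei–Xu [21]). *If $(-\Delta)^{n/2}w=(n-1)!\,e^{nw}$ on $\mathbb R^n$, $e^{nw}\in L^1$ and $w=o(|y|^2)$ at infinity, then $w=\log\frac{2\lambda}{1+\lambda^2|y-y_0|^2}$ for some $\lambda>0$ and $y_0\in\mathbb R^n$.*

The other tools are standard: linear elliptic theory, the Adams–Fontana inequality [8], Morse theory [4], and the fixed point index [9]. The index $\operatorname{ind}(T,\Omega)$ of a completely continuous map $T$ is defined whenever its fixed points in the open set $\Omega$ form a compact set. It is additive, homotopy invariant, multiplicative under products, and commutative: $T_1T_2$ and $T_2T_1$ have the same index on corresponding sets.

## 2. The Green function

Suppose $\hat g=e^{2w}\tilde g$ with $w(a)=0$ and $dw(a)=0$. In $\tilde g$-normal coordinates at $a$, the smooth function $\psi=d_{\hat g}(a,\cdot)^2$ satisfies $|\nabla\psi|_{\tilde g}^2=4e^{2w}\psi$. Comparing Taylor coefficients gives $\psi=|x|^2\big(1+\frac13\nabla^2w(x,x)\big)+O(|x|^5)$. Hence
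$$2\log\frac{d_{\hat g}(a,x)}{d_{\tilde g}(a,x)}=\tfrac13\nabla^2w(x,x)+O(|x|^3),\tag{2}$$
and this function is $C^2$ in $x$.

**Lemma 1.** *For every metric $\tilde g$ conformal to $g$, the function $h=G+2\log d_{\tilde g}$ is $C^2$ near the diagonal of $M\times M$.*

*Proof.* Fix $a$ and choose $\hat g$ as above with $\mathrm{Ric}_{\hat g}(a)=0$. Let $r=d_{\hat g}(a,\cdot)$. In $\hat g$-normal coordinates $\det\hat g=1+O(r^3)$, so $\Delta_{\hat g}^{n/2}\log r=O(r^{3-n})$ for $r>0$.

By naturality and homogeneity, $P_{\hat g}-(-\Delta_{\hat g})^{n/2}$ has order at most $n-2$, and its coefficients of order $n-2$ are linear in the Ricci tensor. So also $P_{\hat g}\log r=O(r^{3-n})$ for $r>0$. The singular part of $P_{\hat g}(-2\log r)$ is the Euclidean one, $\Lambda\delta_a$. By conformal covariance,
$$P_{\hat g}\big(G(a,\cdot)+2\log r\big)\in L^p\quad\text{near }a,\qquad p<\tfrac n{n-3}.$$
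Since $W^{n,p}\subset C^2$ for $p>\frac n{n-2}$, elliptic regularity and (2) show that $h(a,\cdot)$ is $C^2$.

For joint regularity, note that $G$ is the kernel of a classical pseudodifferential operator of order $-n$. By [20, Ch. 7, Prop. 2.8], in coordinates $G(x,x+z)$ is a $C^2$ function plus a sum
$$\sum_{j=0}^2\big(q_j(x,z)+p_j(x,z)\log|z|\big).$$
Here $q_j$ and $p_j$ are smooth for $z\ne0$ and homogeneous of degree $j$ in $z$, and $p_j$ is a polynomial in $z$. The function $\log d_{\tilde g}$ has the same form, hence so does $h$. For $h$, the sum is $C^2$ in $z$ for each $x$. It is therefore a polynomial in $z$, and its coefficients are smooth in $x$. ∎

Take $\tilde g=g$. By (2), $H(a,\cdot)$ and $h(a,\cdot)$ have the same value and gradient at $a$. Their Hessians differ by $\frac23\nabla^2u_a(a)$, and $\nabla^2u_a(a)$ is the Schouten tensor of $g$. Thus $\mathcal F_k$ is $C^2$, and $\mathcal L$ is continuous in $(A,K)\in C_m\times C^2(M)$.

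By symmetry of $h$ and $G$, we have $\nabla_{a_i}\mathcal F_k=\frac2n\nabla\log F_i^A(a_i)$. So at a critical point of $\mathcal F_m$,
$$\mathcal L(A)=\frac{n-2}{2n}\sum_iF_i^A(a_i)^{2/n}\Big(\Delta_g\log F_i^A-\frac{n}{2(n-1)}R_g\Big)(a_i).\tag{3}$$

## 3. The integral equation and Theorem A

We will deform the kernel later, so we work with general *data* $(D,g,G,K)$:

- $D$ is a compact smooth domain in a Riemannian $n$-manifold with metric $g$ and distance $d$. It may be disconnected, and its boundary may be empty.
- $G$ is a symmetric kernel on $D\times D$ that is $C^2$ off the diagonal, and $h=G+2\log d$ is $C^2$ near the diagonal.
- $K\in C^2(D)$ satisfies $K\ge0$ and $K\not\equiv0$.

Data on a fixed $D$ *converge* if $g$ converges smoothly and $K$, $h$, $G$ converge locally in $C^2$ on these sets. Let $D^+$ be the set of interior points where $K>0$. For distinct points of $D^+$ define $\mathcal F_k$ as before, with $h$ in place of $H$, and put
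$$f_i=\log K+nh(a_i,\cdot)+n\sum_{j\ne i}G(a_j,\cdot).$$
Then $\nabla_{a_i}\mathcal F_k=\frac2n\nabla f_i(a_i)$.

A *solution* is a pair $(v,\varepsilon)\in C(D)\times(0,\infty)$ with
$$v=T_\varepsilon v:=G\rho,\qquad \rho=\varepsilon^nKe^{nv}.\tag{4}$$
Solutions are $C^1$. We identify $\rho$ with the measure $\rho\,dV$ and call $\rho(D)$ the *mass*.

For the data of Section 1, solutions $u$ of (1) correspond to solutions of (4) of mass $tm$, through $\rho=tmKe^{nu}$. Indeed $P(G\rho)=\Lambda\rho-tQ=Pu$, so $u-G\rho$ is constant.

**Proposition 2.** *Let $(v_l,\varepsilon_l)$ be solutions for convergent data, with $\rho_l\rightharpoonup\mu$. Suppose that every atom of $\mu$ of mass at least $\frac12$ lies in $D^+$. Along a subsequence, one of the following holds.*

*(i) $(v_l,\varepsilon_l)$ converges in $C(D)\times(0,\infty)$.*

*(ii) $\varepsilon_l\to0$ and $\mu=\delta_{a_1}+\dots+\delta_{a_k}$. If $k\ge1$, then $(a_1,\dots,a_k)\in\operatorname{Crit}\mathcal F_k$. If $k=0$, then $v_l\to0$ uniformly.*

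*Proof.* We drop the index $l$.

**Step 1: concentration.** Since $G\ge-C$ and the mass is bounded, $v\ge-C$. Hence $\varepsilon\le C$.

Let $\Sigma=\{a_1,\dots,a_k\}$ be the set of atoms of mass at least $\frac12$. Every other point is the centre of a small ball $B$ with $\rho(B)\le\beta<\frac12$. Choose $p>1$ with $2p\beta<1$. On the concentric ball of half the radius, Jensen's inequality gives
$$e^{pnv(x)}\le C\int_Bd(x,y)^{-2pn\beta}\,\frac{\rho(y)}{\rho(B)}\,dV(y).$$
(If $\rho(B)=0$, then $v$ is already bounded there.) So $\rho$ is locally bounded in $L^p$ on $D\setminus\Sigma$. By (4) and Hölder's inequality, $v$ is locally bounded on $D\setminus\Sigma$.

If $\Sigma=\emptyset$, then (4) bounds $v$ in $C^1$. We get (i), or (ii) with $k=0$.

Otherwise $\liminf v\ge G\mu\ge-\log d(\cdot,a_1)-C$ near $a_1$. By Fatou's lemma $\int Ke^{nv}\to\infty$, so $\varepsilon\to0$. Therefore
$$\rho=O(\varepsilon^n)\quad\text{locally uniformly on }D\setminus\Sigma,\tag{5}$$
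and $\mu$ is supported on $\Sigma$.

**Step 2: two identities.** Fix small disjoint balls $B_i$ about the points $a_i$, and put $s_i=\rho(B_i)$. On $B_i$,
$$\log\rho(x)=n\log\varepsilon+\phi_i(x)-2n\int_{B_i}\log d(x,y)\,\rho(y)\,dV(y),\tag{6}$$
where
$$\phi_i=\log K+n\int_{B_i}h(\cdot,y)\rho(y)\,dV(y)+n\int_{D\setminus B_i}G(\cdot,y)\rho(y)\,dV(y).$$
By (5), $\phi_i$ is bounded in $C^1(\bar B_i)$ and converges in $C^2$ near $a_i$.

For a vector field $X$ put $\Gamma_X(x,y)=(X_x+X_y)\log d(x,y)$. Integrate $\operatorname{div}(\rho X)$ over $B_i$, use (6), and symmetrize the double integral. By (5) the boundary term is $O(\varepsilon^n)$, so
$$\int_{B_i}(\operatorname{div}X+X\phi_i)\,\rho=n\iint_{B_i\times B_i}\Gamma_X\,\rho\otimes\rho+O(\varepsilon^n).\tag{7}$$

Let $x_i$ be a maximum point of $\rho$ on $\bar B_i$. Then $x_i\to a_i$. Use normal coordinates centred at $x_i$, and write $\mathcal R(x,y)=\mathrm{Rm}(x,y,y,x)$, so that $\mathcal R(x,y)=\mathcal R(x,y-x)$. The standard expansion of the distance is
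$$d(x,y)^2=|x-y|^2-\tfrac13\mathcal R(x,y)+e_{\alpha\beta}(x,y)(x-y)^\alpha(x-y)^\beta,$$
with smooth $e_{\alpha\beta}=O(|x|^3+|y|^3)$.

For $X=\partial_\alpha$ we have $\operatorname{div}X=O(|x|)$ and $\Gamma_X=O(|x|+|y|)$. For $X=x^\alpha\partial_\alpha$ we have
$$\operatorname{div}X=n-\tfrac13\mathrm{Ric}(x,x)+O(|x|^3),\qquad \Gamma_X=1-\frac{\mathcal R(x,y)}{3|x-y|^2}+O(|x|^3+|y|^3).\tag{8}$$
With all integrals taken over $B_i$, identity (7) gives
$$s_i\,\partial\phi_i(0)=O\Big(\int|x|\rho+\varepsilon^n\Big),\tag{9}$$
$$n\,s_i(s_i-1)=\int\Big(x\cdot\partial\phi_i-\tfrac13\mathrm{Ric}(x,x)\Big)\rho+\frac n3\iint\frac{\mathcal R(x,y)}{|x-y|^2}\,\rho\otimes\rho+O\Big(\int|x|^3\rho+\varepsilon^n\Big).\tag{10}$$

Both right sides tend to $0$. Since $\lim s_i\ge\frac12$, (10) gives $s_i\to1$. Hence $\phi_i\to f_i$, and (9) gives $\nabla f_i(a_i)=0$. ∎

The rate is the next term in (10). Put
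$$U(y)=\frac1{\omega_n}\Big(\frac2{1+|y|^2}\Big)^n.$$
This radial probability density satisfies $\int y_\alpha y_\beta\,U=\delta_{\alpha\beta}/(n-2)$, by a Beta integral. It also satisfies $\int\log|y|\,U=0$, because $U\,dy$ is invariant under inversion.

**Proposition 3.** *In case (ii) with $k\ge1$,*
$$\max_{B_i}\rho=(1+o(1))\,U(0)^2e^{-f_i(a_i)}\varepsilon^{-n},\qquad \int_Dv\rho=2k\log\frac1\varepsilon+O(1).\tag{11}$$
*If the scalar curvature of the limit metric vanishes at $a_1,\dots,a_k$, then also*
$$\rho(D)-k=\frac{\omega_n^{2/n}}{4n(n-2)}\,\varepsilon^2\Big(\sum_ie^{2f_i(a_i)/n}\Delta f_i(a_i)+o(1)\Big).\tag{12}$$

*Proof.* Fix $i$ and keep the coordinates above. Define $r\to0$ by $\rho(0)=U(0)r^{-n}$, and put $W(y)=r^n\rho(ry)\le U(0)$. Let $\nu=W\sqrt{\det g(ry)}\,dy$ be the rescaling of $\rho|_{B_i}$. It has bounded density and mass $s_i\to1$. By (6),
$$\log\frac{W(y)}{U(0)}=\phi_i(ry)-\phi_i(0)+2n\int\log\frac{r|z|}{d(ry,rz)}\,d\nu(z).\tag{13}$$

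**Step 1: profile.** The $y$-gradient of the integrand is $O(|y-z|^{-1})$, so $\nabla\log W$ is uniformly bounded. Any locally uniform limit $W_\infty$ is positive and integrable, and satisfies
$$\nabla\log W_\infty(y)=-2n\int\frac{y-z}{|y-z|^2}\,W_\infty(z)\,dz.$$
Thus $w=\frac1n\log(\omega_nW_\infty)$ is Lipschitz and solves $(-\Delta)^{n/2}w=(n-1)!\,e^{nw}$. Since $\max W_\infty=W_\infty(0)=U(0)$, the classification gives $W_\infty=U$.

**Step 2: decay.** Since $s_i\to1=\int U$, there is $R\ge1$ such that eventually $\nu(|z|\le R)\ge\frac{19}{20}$ and $\nu(|z|>R)\le\frac1{20}$. For $|y|\ge2R$,
$$\log\frac{|z|}{|y-z|}\le\begin{cases}\log(2R/|y|)\le0,&|z|\le R,\\[2pt] \log(1+|y|)+\log^+\dfrac1{|y-z|},&|z|>R.\end{cases}$$
Insert this in (13). Since $d(ry,rz)$ is comparable to $r|y-z|$ and $\nu$ has bounded density, we get
$$W(y)\le C(1+|y|)^{-9n/5}.$$
As $9n/5>n+3$, dominated convergence applies to all moments of $\nu$ of order at most three.

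**Step 3: expansion.** Evaluating (6) at $0$ gives
$$r^{n(2s_i-1)}=(1+o(1))\,\varepsilon^ne^{f_i(a_i)}/U(0).\tag{14}$$
Hence $\varepsilon=r^{1+o(1)}$, and so $\varepsilon^n=O(r^3)$. Now (9) gives $\partial\phi_i(0)=O(r)$, while $\int x\rho=o(r)$ because $U$ is even. Therefore
$$\int x\cdot\partial\phi_i\,\rho=\int x\cdot\big(\partial\phi_i(x)-\partial\phi_i(0)\big)\rho+o(r^2)=\frac{\Delta f_i(a_i)}{n-2}\,r^2+o(r^2).$$
After division by $r^2$, the curvature terms in (10) converge to an $O(n)$-invariant linear function of the curvature tensor at $a_i$. Such a function is a multiple of the scalar curvature. So, for a dimensional constant $c_n$,
$$s_i-1=\frac{r^2}{n(n-2)}\big(\Delta f_i(a_i)+c_nR_g(a_i)+o(1)\big).$$

In particular $(s_i-1)\log r\to0$, and (14) becomes $r^n=(1+o(1))\,\varepsilon^ne^{f_i(a_i)}/U(0)$. This gives the first formula in (11). Summing over $i$ and using (5) gives (12).

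Finally, on $B_i$ we have $v=-\log(r\varepsilon)+\frac1n\log(W/K)$, and $\int|\log W|\,d\nu=O(1)$ by Step 2. Outside the balls $v$ is bounded. This gives the second formula in (11). ∎

**Proof of Theorem A.** Take the data of Section 1, allowing $K_l\to K$ in $C^2$ for later use. Consider any sequence in case (ii) with $k=m$.

Choose $w\in C^\infty(M)$ equal to $u_{a_i}$ near each $a_i$. The same pairs $(v,\varepsilon)$ solve (4) for the data $(M,e^{2w}g,G,K_le^{-nw})$, with the same measures. These data are admissible by Lemma 1. Their scalar curvature vanishes at each $a_i$, and for them
$$f_i=\log F_i^A-nw,\qquad \Delta w(a_i)=\frac{R_g(a_i)}{2(n-1)}.$$
The Laplacians of $g$ and $e^{2w}g$ agree at $a_i$. So (3) and (12) give
$$\rho(M)-m=\frac{\omega_n^{2/n}}{2(n-2)^2}\,\varepsilon^2\big(\mathcal L(A)+o(1)\big).\tag{15}$$

The sequence in Theorem A has $\rho=t_lmKe^{nu_l}$, which is unbounded and has mass $t_lm\to m$. A subsequence is therefore in case (ii) with $k=m$. By (5) and (11),
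$$e^{n\max u_l}=(1+o(1))\,\frac{U(0)^2\,\varepsilon^{-n}}{m\min_iK(a_i)F_i^A(a_i)}.$$
Eliminating $\varepsilon$ from (15), with $U(0)=2^n/\omega_n$, proves the theorem. ∎

## 4. The index of a concentrating configuration

The fixed points of $\Phi_s$ are the solutions of mass $s$. Fixing the mass couples the bubbles to each other. The next lemma lets us fix $\varepsilon$ instead.

**Lemma 4.** *Let $\partial D=\emptyset$ and $K>0$. Suppose that the solutions of mass $s$ form a compact subset of $C(D)\times(0,\infty)$, and put $\deg(s)=\operatorname{ind}(\Phi_s,C(D))$. Then for all small $\varepsilon$,*
$$\deg(s)=\operatorname{ind}\big(T_\varepsilon,\{v:\rho(D)<s\}\big).$$

*Proof.* Consider the homotopy
$$\Psi_\varepsilon v=\min\Big\{\varepsilon^n,\ \frac{s}{\int Ke^{nv}}\Big\}\,G(Ke^{nv}).$$
A fixed point is either a solution of mass $s$ with parameter at most $\varepsilon$, or a solution of mass less than $s$ with parameter $\varepsilon$. By the hypothesis and Proposition 2, the fixed points form a compact set when $\varepsilon$ ranges over a compact subset of $(0,\infty)$. So the total index of $\Psi_\varepsilon$ is constant.

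The parameters of solutions of mass at most $s$ are bounded above. Hence for large $\varepsilon$, the maps $\Psi_\varepsilon$ and $\Phi_s$ have the same fixed points and agree near them. For small $\varepsilon$ only the second kind of fixed point occurs, and $\Psi_\varepsilon=T_\varepsilon$ on $\{\rho(D)<s\}$. ∎

Now take general data. Let $B_1,\dots,B_k$ be open coordinate balls with disjoint closures in $D^+$. Call $\mathbf B=B_1\times\dots\times B_k$ *isolating* if $\mathcal F_k$ has no critical point on $\partial\mathbf B$. For such $\mathbf B$ put
$$\gamma(\rho)=\sum_i|\rho(B_i)-1|+\rho\Big(D\setminus\bigcup_iB_i\Big),\qquad \Omega_\varepsilon(\mathbf B)=\{v:\gamma(\varepsilon^nKe^{nv})<\tfrac14\}.$$

Proposition 2 applies to solutions with $\gamma\le\frac14$. If $\varepsilon\to0$, their limit measure has one unit atom in each $\bar B_i$ and no other mass. These atoms form a critical point, which must lie in $\mathbf B$. Hence $\gamma\to0$. It follows that
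$$\iota(\mathbf B)=\operatorname{ind}\big(T_\varepsilon,\Omega_\varepsilon(\mathbf B)\big)$$
is defined and constant for small $\varepsilon$. It has three properties.

**Homotopy.** $\iota(\mathbf B)$ is constant along a path of data for which $\mathbf B$ stays isolating. Indeed, Proposition 2 allows the data to vary.

**Additivity.** For an isolated critical point $A$, define $\Omega_\varepsilon(A)$ and $\iota(A)$ using a small product of balls around $A$. If $\mathbf B$ contains finitely many critical points, then for small $\varepsilon$ the fixed points in $\Omega_\varepsilon(\mathbf B)$ are the disjoint union of those in the sets $\Omega_\varepsilon(A)$, by the convergence just described. So $\iota(A)$ is well defined and $\iota(\mathbf B)=\sum_{A}\iota(A)$.

**Locality.** $\iota(\mathbf B)$ is unchanged if the data are restricted to a subdomain $D'$ containing $\bigcup\bar B_i$ in its interior. To see this, use a homotopy to multiply $K$ by a cutoff supported in $D'$ and equal to $1$ near $\bigcup\bar B_i$. Then $T_\varepsilon$ factors through the restriction $C(D)\to C(D')$, and commutativity applies.

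These indices account for all solutions. Suppose that $\partial D=\emptyset$, $K>0$, and $\mathcal F_1,\dots,\mathcal F_m$ have finitely many critical points. Proposition 2 then gives the following.

> **(∗)** For small $\varepsilon$, each fixed point of $T_\varepsilon$ of mass at most $m$ lies either in the unit ball of $C(D)$, or in exactly one set $\Omega_\varepsilon(A)$, where $A$ is an unordered critical configuration of $k\le m$ points. The masses of all fixed points in these sets tend to $0$ and to $k$ respectively.

The unit ball has index $1$, since $T_\varepsilon=O(\varepsilon^n)$ on it.

**Proposition 5.** *If $A$ is a nondegenerate critical point of $\mathcal F_k$, then $\iota(A)=(-1)^{k+\operatorname{Morse}(A)}$.*

*Proof.* **Step 1: decoupling.** By locality, assume that $D$ is a disjoint union of small coordinate balls $D_i$ centred at the points $a_i$.

Write a quadratic form on $(\mathbb R^n)^k$ as $q=\sum_{i,j}q_{ij}(x_i,x_j)$, with bilinear $q_{ij}(x,y)=q_{ji}(y,x)$. Its *model data* are the Euclidean metric, $K=1$, and
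$$G(x,y)=q_{ij}(x,y)-2\delta_{ij}\log|x-y|\qquad\text{on }D_i\times D_j.$$
For these data $\mathcal F_k=q$.

Take $q=\frac12\operatorname{Hess}\mathcal F_k(A)$. Join the given data to the model by interpolating linearly the metric, $\log K$, the function $h$ on each $D_i\times D_i$, and $G$ on each $D_i\times D_j$ with $i\ne j$. Along this path the function is $(1-\tau)\mathcal F_k+\tau q$. Its gradient is $\nabla q+o(|x|)$ uniformly in $\tau$, so a small $\mathbf B$ stays isolating.

Next, use a path in $SO(nk)$ and rescale the eigenvalues to deform $q$, through nondegenerate forms, to a diagonal form with entries $\pm1$. Then $q_{ij}=0$ for $i\ne j$, so $T_\varepsilon$ is a product of $k$ maps on the spaces $C(D_i)$. For small $\varepsilon$, the sets $\Omega_\varepsilon(\mathbf B)$ and $\prod_i\Omega_\varepsilon(B_i)$ contain the same fixed points.

For $k=1$ this shows that $\iota(A)=\sigma_j$, where the integer $\sigma_j$ depends only on $n$ and on $j=\operatorname{Morse}(A)$, and not on the data. For general $k$, the product formula gives
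$$\iota(A)=\sigma_{j_1}\cdots\sigma_{j_k},\qquad j_1+\dots+j_k=\operatorname{Morse}(A).$$
It remains to prove that $\sigma_j=(-1)^{j+1}$.

**Step 2: $\sigma_j+\sigma_{j+1}=0$ for $0\le j<n$.** On the Euclidean ball of radius $3$ take $G=-2\log|x-y|$. Choose $K$ so that
$$\mathcal F_1=x_1^3-3\tau x_1+q'(x_2,\dots,x_n),\qquad-1\le\tau\le1,$$
where $q'$ is a nondegenerate quadratic form of index $j$. The ball of radius $2$ is isolating for all these $\tau$. It contains no critical point for $\tau=-1$. For $\tau=1$ it contains two, of indices $j$ and $j+1$. Homotopy and additivity give the claim.

**Step 3: $\sigma_n=-1$.** Take $D=S^n\subset\mathbb R^{n+1}$, $G=-2\log|x-y|$ and $K=e^\xi$, where $\xi=x_{n+1}$. Then $\mathcal F_1=\frac2n\xi$. Its critical points are the two poles, and the north pole has index $n$.

The field $X=\nabla\xi$ satisfies $\operatorname{div}X=-n\xi$ and $(X_x+X_y)G=\xi(x)+\xi(y)$. For a solution of mass $s$, integrating $\operatorname{div}(\rho X)$ as in (7) gives the Kazdan–Warner identity [10]
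$$n(1-s)\int\xi\,\rho=\int|\nabla\xi|^2\rho>0.$$
So there is no solution of mass $1$, and $\deg(1)=0$. Moreover, solutions concentrating at the north pole have $s<1$, and those concentrating at the south pole have $s>1$. Lemma 4 and (∗) now give $0=1+\sigma_n$.

Since $n$ is even, Steps 2 and 3 give $\sigma_j=(-1)^{j+1}$. ∎

## 5. The degree formula

Return to the data of Section 1. The map $\Phi_s$ sends both $E$ and $C(M)$ completely continuously into $E\cap C(M)$. By commutativity its index is the same in both spaces. Thus $d_m=(-1)^{\bar m}\deg(m)$ once the solutions of mass $m$ are known to form a compact set.

**The critical set of $\mathcal F_k$ is compact**, uniformly for $\log K$ bounded in $C^1$ (compare [1, Lemma 2.3]). Suppose that, along a sequence of critical points, exactly $N\ge2$ of the $a_i$ tend to one point. Let $X=x^\alpha\partial_\alpha$ in normal coordinates at that point, and differentiate $\mathcal F_k$ by moving these $N$ points along $X$. By (8), the derivative is $-2N(N-1)+o(1)$. This is a contradiction.

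**Compactness of solutions.** By Proposition 2, the solutions of mass $m-\frac12$ form a compact set. Under $(ND)_0$ so do those of mass $m$, because (15) excludes case (ii). Elliptic regularity then gives the $C^j$ bounds. Both statements hold uniformly along a path of functions $K$ satisfying $(ND)_0$.

**Reduction to Morse functions.** The critical set is uniformly compact and $\mathcal L$ is continuous. Hence a $C^2$-small change of $K$ preserves $(ND)_0$ and $\operatorname{Ind}(\nabla\mathcal F_m,\mathcal F_\infty)$. By the previous paragraph it also preserves $\deg(m)$ and $\deg(m-\frac12)$.

Embed $M$ in a Euclidean space and replace $K$ by $Ke^p$, with $p$ a polynomial of degree at most $2m$. The differentials of such polynomials can be prescribed at any $k\le m$ distinct points. By Sard's theorem, almost every $p$ makes all of $\mathcal F_1,\dots,\mathcal F_m$ Morse. So we may assume that they are.

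**Counting.** Each $\mathcal F_k$ is proper and bounded below on $C_k$, and has finitely many critical points. Write $\chi=\chi(M)$. Morse theory and the fibrations $C_k\to C_{k-1}$ [7] give
$$\sum_{A\in\operatorname{Crit}\mathcal F_k}(-1)^{\operatorname{Morse}(A)}=\chi(C_k)=\chi(\chi-1)\cdots(\chi-k+1).$$
Each unordered configuration occurs $k!$ times in this sum. By Lemma 4, (∗) and Proposition 5,
$$\deg(m-\tfrac12)=\sum_{k=0}^{m-1}(-1)^k\binom\chi k=(-1)^{m-1}\binom{\chi-1}{m-1}=b_m.\tag{16}$$

For $\deg(m)$ we must add the $m$-point configurations whose solutions have mass less than $m$. By (15), for small $\varepsilon$ all fixed points in $\Omega_\varepsilon(A)$ have mass less than $m$ if $\mathcal L(A)<0$, and greater than $m$ if $\mathcal L(A)>0$. Hence
$$\deg(m)=b_m+\frac1{m!}\sum_{A\in\mathcal F_\infty}(-1)^{m+\operatorname{Morse}(A)}.$$
Since $n$ is even, $(-1)^{m+\operatorname{Morse}(A)}=-(-1)^{i_\infty(A)}$. This proves both formulas for $d_m$ in Theorem B.

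## 6. The Euler characteristic of the sublevels

It remains to show that $\chi(J^L,J^{-L})=(-1)^{\bar m}b_m$. This needs no nondegeneracy assumption.

We use the Poincaré–Hopf theorem in Hilbert space [4, Ch. II, §3]. Let $f\in C^2(E)$ satisfy the Palais–Smale condition, and let $\nabla f$ be a positive $C^1$ multiple of a compact perturbation of the identity. If $a<b$ are regular values, then $\chi(f^b,f^a)$ is the total Leray–Schauder index of the critical points in $\{a<f<b\}$. The positive factor is harmless: after a Marino–Prodi perturbation, each critical point contributes $(-1)^{\operatorname{Morse}}$ to both sides.

**Penalization.** Put $q(v)=\langle Pv,v\rangle=\|v_+\|^2-\|v_-\|^2$ and
$$J_R=J+\tfrac13(q-R)_+^3,\qquad \theta=(q-R)_+^2,\qquad s(v)=\frac m{1+\theta}.$$
Then
$$\tfrac12\nabla J_R(v)=(1+\theta)\,S\big(v-\Phi_{s(v)}v\big).$$
So a critical point of $J_R$ is a solution of (4) of mass $s(v)$. We have the following compactness property.

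> **(PS)** If $R$ stays bounded, $J_R(v)\le C$ and $v-\Phi_{s(v)}v\to0$ along a sequence, then a subsequence converges.

Indeed, $(\Phi_sv)_-$ is bounded uniformly in $v$ and in $s\le m$, so $v_-$ is bounded and $\|v\|^2=q+O(1)$. The Adams–Fontana inequality gives $J\ge-C(1+\|v\|^2)$, so the cubic term forces $v$ to be bounded. Complete continuity of $\Phi_s$ then gives convergence.

**Critical values.** A solution of mass $s$ has $q(v)=\Lambda\int v\rho$ and $\int Ke^{nv}=s\varepsilon^{-n}$. By (11), a sequence concentrating at $k\ge1$ points therefore satisfies
$$J(v)=2\Lambda(k-m)\log\frac1\varepsilon+O(1).\tag{17}$$
Put $s_0=m-\frac12$. By Proposition 2 and (17), there is $L_0$ such that $|J|\le L_0-1$ on all solutions with mass in $[s_0,m]$. Fix $L\ge L_0$.

A critical point of $J_R$ with $s(v)\ge s_0$ has $\theta\le1$, and so $|J_R|<L$.

A critical point with $s(v)\le s_0$ has $q>R$. Any sequence of such points with $R\to\infty$ has a subsequence concentrating at $k$ points, with $1\le k\le m-1$. Then $\theta$ stays bounded, and $J_R\to-\infty$ by (17).

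Hence there is $R_0$ such that, for $R\ge R_0$, the values $\pm L$ are regular and the critical points in $\{|J_R|<L\}$ are exactly those in $O=\{v:s(v)>s_0\}$. Enlarge $R_0$ so that every fixed point of $\Phi_{s_0}$ has $q<R_0$, and so lies in $O$.

On $\bar O$, deform $s(v)$ linearly to the constant $s_0$. On $\partial O$ the map stays equal to $\Phi_{s_0}$, so no fixed point lies there. The fixed points in $O$ stay bounded, because $q$ is bounded above and $v_-$ is bounded. By the Poincaré–Hopf theorem and (16),
$$\chi(J_R^L,J_R^{-L})=(-1)^{\bar m}\deg(s_0)=(-1)^{\bar m}b_m.$$

**Removing the penalization.** Let $c=\pm L$ and $R_1>R_0$. By (PS) there is $\delta>0$ such that $\|\nabla J_R\|\ge\delta(1+\theta)$ whenever $R\in[R_0,R_1]$ and $|J_R-c|\le\delta$. Let $\zeta$ be a cutoff supported in $(-\delta,\delta)$ and equal to $1$ near $0$. Consider
$$\frac{dv}{dR}=\zeta\big(J_R(v)-c\big)\,\theta\,\frac{\nabla J_R}{\|\nabla J_R\|^2}.$$
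The right side is bounded and locally Lipschitz. Since $\partial_RJ_R=-\theta$, the flow preserves the value of $J_R$ near the level $c$. So it carries $J_{R_0}^c$ homeomorphically onto $J_R^c$.

The sets $J_R^c$ increase with $R$. The inclusion $J_{R_0}^c\subset J_{R_1}^c$ is therefore homotopic to a homeomorphism. Moreover $J_R^c\subset J^c$, and every compact subset of $J^c$ lies in some $J_R^c$. Hence $J_{R_0}^c\subset J^c$ induces an isomorphism in homology. By the five lemma,
$$\chi(J^L,J^{-L})=\chi(J_{R_0}^L,J_{R_0}^{-L})=(-1)^{\bar m}b_m.$$
This completes the proof of Theorem B. In particular, the description of the low sublevels by barycenter spaces [6, 16] is not needed. ∎
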